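\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{center}
\large\bf A short proof of the quantitative CLT for linear eigenvalue statistics\\ of Wigner matrices
\end{center}
\begin{center}
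Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
\begin{minipage}{0.8\textwidth}\footnotesize
Bao and He proved that linear eigenvalue statistics of $N\times N$ Wigner matrices approach a Gaussian, in Kolmogorov--Smirnov distance, at the rate $N^{-1/2+\kappa}$ or $N^{-1+\kappa}$. The first Chebyshev coefficient of the test function and the third moment of the diagonal entries decide which rate applies. We give a short proof of this theorem from the isotropic local law. It combines Stein's method with the inversion of a $2\times2$ matrix, and uses neither characteristic functions nor cumulant expansions. The proof covers both symmetry classes at once, requires a $C^3$ rather than a $C^5$ test function, and removes the factor $N^\kappa$ from the slower rate.
\end{minipage}
\end{center}

\vspace{1em}

\section{Introduction and main result}

The Gaussian fluctuation of linear eigenvalue statistics is one of the basic limit laws of random matrix theory, and it has many short proofs. The near-optimal speed of convergence has been much harder to obtain. The purpose of this paper is to derive that speed by a simple argument, for the following model.

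\begin{defn}[Wigner matrix]\label{def}
Fix centered random variables $h_d\in\R$ and $h_o\in\C$, with finite moments of all orders and $\E|h_o|^2=1$. Assume either that $h_o$ is real ($\beta=1$) or that $\E h_o^2=0$ ($\beta=2$). Let $H$ be an $N\times N$ Hermitian matrix whose entries on and above the diagonal are independent, with $\sqrt N H_{ii}\overset{d}=h_d$ and $\sqrt NH_{ij}\overset{d}=h_o$ for $i<j$. We write
\[
a_2=\E h_d^2,\qquad a_3=\E h_d^3,\qquad m_4=\E|h_o|^4,\qquad s_4=m_4+\beta-4 .
\]
\end{defn}

We study the linear eigenvalue statistic (LES) $\tr f(H)$, where $f:\R\to\R$ is fixed.

\subsection{Reference review on quantitative CLTs for LES}
For the CLT without a rate we refer to \cite{KKP,BY,LP}. Stein's method has given rates when the entries are smooth functions of Gaussian variables \cite{Cha}, and for $\beta$-ensembles \cite{LLW,AHMP}. These arguments use integration by parts against a density, which the entries in Definition \ref{def} need not have.

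The near-optimal Kolmogorov--Smirnov rate for general Wigner matrices is due to Bao and He \cite{BH}, who also gave matching lower bounds for a class of test functions. Their upper bound comes from controlling the characteristic function up to frequencies $N^{1-\varepsilon}$. This requires new fluctuation averaging estimates for products of arbitrarily many off-diagonal Green function entries, proved by iterated cumulant expansions. Later, Landon and Sosoe \cite{LS} and Landon \cite{Lan} expanded the characteristic function with errors of order about $N^{-1}$, but not up to such high frequencies.

The work closest to ours in method is that of Cui, Hu, Bai and Hu \cite{CHBH}. For sample covariance matrices and analytic $f$, they apply Stein's method to a martingale decomposition over columns, and obtain the rate $N^{-1/2+\kappa}$. This suggests the following question.

\textit{Question}: Can Stein's method reach the rate $N^{-1+\kappa}$ of \cite{BH}, with the local law as its only substantial input?

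We show that it can, if one works with single entries instead of columns.

\subsection{Main result}
Let $Z$ be a standard Gaussian variable independent of $H$, let $\Phi$ be its distribution function, and put $\Delta(X,Y)=\sup_x|\PP(X\le x)-\PP(Y\le x)|$. The Chebyshev coefficients of $f$ are
\[
c_k=\frac1\pi\int_{-\pi}^\pi f(2\cos\theta)\cos k\theta\,\dd\theta .
\]
With $\rho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, set
\begin{align}
\mu_f&=N\int f\rho_{sc}\,\dd x+\frac{a_2-1}2c_2+\frac{a_3}{2\sqrt N}c_3+\frac{s_4}2c_4+\Big(\frac1\beta-\frac12\Big)\sum_{k\ge2}c_{2k},\label{mu}\\
\sigma_f^2&=\frac1{2\beta}\sum_{k\ge2}kc_k^2+\frac{s_4}2c_2^2 .\label{sigma}
\end{align}
For fixed $\gamma\in\R$, the shifted LES of \cite{BH} is
\[
\mathcal Z_{f,\gamma}=\frac{\tr f(H)-\mu_f-\frac12\gamma c_1\tr H}{\sigma_{f,\gamma}},\qquad
\sigma_{f,\gamma}^2=\sigma_f^2+\frac14a_2(1-\gamma)^2c_1^2 .
\]
Let $\mathcal X=0$ if $(1-\gamma)c_1a_3=0$, and $\mathcal X=1$ otherwise.

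\begin{thm}\label{main}
Let $f\in C^3(\R)$ and suppose that $\sigma_f>0$. For every $\kappa>0$ there is a constant $C$, depending only on $f,\gamma,\kappa$ and the laws of $h_d,h_o$, such that
\[
\Delta(\mathcal Z_{f,\gamma},Z)\le C\big(\mathcal XN^{-1/2}+N^{-1+\kappa}\big).
\]
\end{thm}

\begin{rem}
(i) This contains the main theorem of Bao and He \cite[Theorem 1.2]{BH}, which assumes $f\in C^5(\R)$ and has $\mathcal XN^{-1/2+\kappa}$ in place of $\mathcal XN^{-1/2}$. We do not revisit their lower bound. Our references to \cite{BH} are to the arXiv version, in which the next two points need care.

(ii) The hypothesis is worded there as ``$f$ is not linear'', and is used in the form $\sigma_f>0$. The total coefficient of $c_2^2$ in \eqref{sigma} is $(m_4-1)/2$. Hence $\sigma_f=0$ exactly when $f$ is affine on $[-2,2]$, or when $m_4=1$ and $f$ is quadratic there. The second case must also be excluded. Indeed, if $h_d,h_o$ are uniform signs and $f(x)=x+x^2$, then $\mathcal X=0$, while $\tr f(H)=N+\tr H$ has atoms of size of order $N^{-1/2}$.

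(iii) The formula for $\mu_f$ displayed there contains misprints; for instance, it does not give $N$ when $f=1$. Its role is to satisfy $\E\tr f(H)=\mu_f+O(N^{-1+\kappa})$ for compactly supported $f$. Proposition \ref{dec} below shows that \eqref{mu} has this property. Any centering with this property gives the same theorem.
\end{rem}

\subsection*{Organization}
Section \ref{s2} outlines the argument and Section \ref{s3} collects standard tools. In Section \ref{s4} we deduce Theorem \ref{main} from a decomposition of the LES, Proposition \ref{dec}. That proposition is proved in Section \ref{s5}.

\subsection*{Notations and conventions}
The constants $c,C>0$ do not depend on $N$ and may change between lines. We write $\ul A=N^{-1}\tr A$. For $i\ne j$, the matrix $H^{ij}$ is $H$ with the entries $H_{ij},H_{ji}$ replaced by zero, and $\E_{ij}$ is the expectation over this pair of entries alone. The sum $\sum_{i\ne j}$ runs over ordered pairs.

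\section{Heuristics, proof strategy, and novelties}\label{s2}

\textbf{The diagonal part}.
From \cite{BH} we take the idea that the diagonal entries are responsible for the slow rate, and that the Gaussian off-diagonal part smooths their contribution. We subtract from the LES an explicit sum of i.i.d.\ functions of the $H_{ii}$, and show that the remainder $W$ is close to a Gaussian independent of the diagonal. The two rates then come from Lindeberg's replacement argument.

\textbf{Stein's method instead of high frequencies}.
Removing one off-diagonal entry changes $W$ by about $N^{-1}$. When $t$ is close to $N$, the expansion of $\mathrm e^{\ii tW}$ in this increment has to be controlled to high order, which is the main difficulty in \cite{BH}. For the solution of Stein's equation, the first order is enough. The remainder is large only when $W$ lies in a short interval, and the probability of this event is controlled by the distance that we are estimating. This recursive device is classical \cite{Bol,RR}, and it is also used in \cite{CHBH}. Our Lemma \ref{stein} is a variant of the bounds for Stein couplings of Chen and R\"ollin \cite{CR}.

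\textbf{One identity for the mean and the variance}.
To apply it, we must write $W$ as a sum of $N(N-1)$ conditionally centered terms, with error $N^{-1}$. As in \cite{KKP,HKR}, we start from $(H-z)G=I$ and treat the products $H_{ij}G_{ji}$ one at a time. The new step is to replace the cumulant expansion by the exact identity \eqref{key}, which has a centered numerator and a denominator close to $1$. The covariance of this numerator and denominator determines both $\mu_f$ and $\sigma_f^2$. Only one sum over $i,j$ has to be evaluated, and the local law suffices for it.

\section{Preliminaries}\label{s3}

We use stochastic domination in its moment form. For deterministic $\Lambda>0$, we write $X\prec\Lambda$ or $X=O_\prec(\Lambda)$ if
\[
(\E|X|^p)^{1/p}\le C_{p,\varepsilon}N^\varepsilon\Lambda\qquad\text{for all fixed }p\ge1,\ \varepsilon>0,
\]
uniformly in indices and spectral parameters. Such bounds can be multiplied, conditioned, summed and integrated, by the inequalities of H\"older, Jensen and Minkowski. We have $H_{ij}\prec N^{-1/2}$, and Rosenthal's inequality gives
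\begin{equation}\label{diag}
\sum_iH_{ii}^k=N^{1-k/2}\,\E h_d^k+O_\prec(N^{(1-k)/2}),\qquad k=1,2,3.
\end{equation}

Spectral parameters $z,w$ range over $\{|z|\le C,\ \eta_z:=|\im z|\ge (CN)^{-1}\}$, where $C$ is arbitrary but fixed. We put $\eta=\eta_z$ in statements about one parameter, and $\eta=\min(\eta_z,\eta_w)$ in statements about two. Functions are evaluated at $z$ by default, and a tilde means evaluation at $w$. Set
\[
\Psi=(N\eta)^{-1/2},\qquad\text{so that}\qquad cN^{-1/2}\le\Psi\le C .
\]
If $U$ is analytic off the real axis in its last argument, then
\begin{equation}\label{cauchy}
U(z,w)\prec\frac\Lambda{\eta^a}\ \Longrightarrow\ \partial_wU\prec\frac{\Lambda}{\eta^a\eta_w},
\qquad\qquad
U(z)\prec\frac\Lambda{\eta^a}\ \Longrightarrow\ \frac{U(z)-U(w)}{z-w}\prec\frac\Lambda{\eta^{a+1}} .
\end{equation}
Both follow from Cauchy's formula, on circles of radius $\eta_w/2$ and $\eta/2$ respectively. For the second it is needed only when $|z-w|<\eta/4$.

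Let $G=(H-z)^{-1}$ and $m=\int(x-z)^{-1}\rho_{sc}(x)\,\dd x$, so that $m+m^{-1}=-z$. Taking imaginary parts gives $1-|m|^2=\eta|m|^2/|\im m|\ge\eta|m|$. Thus, for all bounded non-real $z,w$,
\begin{equation}\label{m}
c\le|m|\le1-c\eta_z,\qquad m'=\frac{m^2}{1-m^2},\qquad\frac{m-\wt m}{z-w}=\frac{m\wt m}{1-m\wt m}.
\end{equation}

The following standard theorem is our only input from random matrix theory.

\begin{thm}[Isotropic local law and norm bound]\label{law}
Uniformly in $z$ and in deterministic unit vectors $\mathbf u,\mathbf v$,
\[
\langle\mathbf u,(G-m)\mathbf v\rangle\prec\Psi,\qquad \ul G-m\prec\Psi^2 .
\]
Moreover, $\PP(\|H\|>3)=O(N^{-1})$.
\end{thm}

The local law goes back to \cite{EYY,KY}. For $\eta\ge\eta_1:=N^{-1+\tau}$, with any fixed $\tau>0$, it is proved under our assumptions in \cite[Theorem 1.9, with $A=0$]{HKR}. The moment form follows because $\|G\|\le\eta^{-1}$. To pass to $0<\im z<\eta_1$, let $G_1=G(\operatorname{Re}z+\ii\eta_1)$. The resolvent identity and the spectral theorem give
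\[
|\langle\mathbf u,(G-G_1)\mathbf v\rangle|\le\frac{\eta_1}\eta\big(\im\langle\mathbf u,G_1\mathbf u\rangle\im\langle\mathbf v,G_1\mathbf v\rangle\big)^{1/2}\prec N^\tau ,
\]
which suffices as $\tau$ is arbitrary. For the norm bound see \cite{EYY,BK}. The value of $a_2$ does not matter there, since the diagonal of $H$ has norm $O_\prec(N^{-1/2})$.

Call a random sequence $(p_i)_{i\le N}$ \emph{flat with value $p$} if $p=O(1)$ is deterministic and
\[
p_i-p\prec\Psi,\qquad\frac1N\sum_ip_i-p\prec\Psi^2 .
\]
We also introduce the weights $M_i=(H_{ii}-z-m)^{-1}$, which depend only on the diagonal of $H$.

\begin{lem}\label{flat}
A product of two flat sequences is flat, and the values multiply. The sequences $G_{ii}$, $M_i$ and $\eta(G\wt G)_{ii}$ are flat, with values $m$, $m$ and $\eta m\wt m/(1-m\wt m)$. In addition,
\begin{equation}\label{M}
M_i=m\sum_{k=0}^3(-mH_{ii})^k+O_\prec(N^{-2}).
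\end{equation}
\end{lem}

\begin{proof}
For products, write $p_iq_i=pq+p(q_i-q)+q(p_i-p)+O_\prec(\Psi^2)$. Theorem \ref{law} gives the claim for $G_{ii}$. The claim for $G\wt G=(G-\wt G)/(z-w)$ then follows from \eqref{cauchy} and \eqref{m}, and includes the case $w=z$. Finally, $M_i=m-mH_{ii}M_i$ and $|M_i|\le\eta^{-1}\le CN$. Iterating the identity six times gives \eqref{M}, and flatness follows from \eqref{diag}.
\end{proof}

Now let $f\in C^3$ be supported in $[-4,4]$. Take a smooth cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $f_\C(x+\ii y)=(f(x)+\ii yf'(x)-\frac12y^2f''(x))\chi(y)$. Define
\[
\I_0[U]=\frac1\pi\int_\C\partial_{\bar z}f_\C(z)\,U(z)\,\dd^2z,
\]
and let $\I[U]$ be the same integral restricted to $\eta\ge N^{-1}$. The Helffer--Sj\"ostrand formula says that $\I_0[(\lambda-z)^{-1}]=f(\lambda)$ for $\lambda\in\R$. Since $\partial_{\bar z}f_\C=O(\eta^2)$ has compact support,
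\begin{align}
U\prec\Lambda\eta^{-3}\quad&\Longrightarrow\quad\I[U]\prec\Lambda,\label{I1}\\
|U|\le\Lambda\eta^{-a}\text{ for all }\eta>0\quad&\Longrightarrow\quad\I_0[U]-\I[U]=O(\Lambda N^{a-3})\qquad(a=1,2).\label{I2}
\end{align}
For $U(z,w)$ analytic in $w$, we apply $\I$ in both variables and set
\[
\J[U]=\I_z\I_w\big[(1-m^2)^{-1}\partial_wU\big].
\]
By \eqref{cauchy} and \eqref{m}, the bound $U\prec\Lambda\eta^{-2}$ makes the integrand $O_\prec(\Lambda\eta_z^{-3}\eta_w^{-3})$. Therefore
\begin{equation}\label{J}
U\prec\Lambda\eta^{-2}\quad\Longrightarrow\quad\J[U]\prec\Lambda .
\end{equation}

The Chebyshev coefficients enter through the functions $\varphi_k=m(-m)^k/(1-m^2)$. The Poisson kernel expansion reads
\[
\frac1{2\cos\theta-z}=\frac m{1+2m\cos\theta+m^2}=\varphi_0+2\sum_{k\ge1}\varphi_k\cos k\theta .
\]
Hence $\varphi_k=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos k\theta}{2\cos\theta-z}\,\dd\theta$. Fubini's theorem and \eqref{m} now give
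\begin{equation}\label{phi}
\I_0[\varphi_k]=\frac{c_k}2,\qquad\sum_{k\ge0}|\varphi_k|\le\frac C{\eta_z^2},\qquad\sum_{k\ge0}k|\varphi_k\wt\varphi_k|\le\frac C{\eta_z^2\eta_w^2}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s4}

Changing $f$ outside $[-3,3]$ does not affect $\mu_f$, $\sigma_f$ or the $c_k$, and it changes $\tr f(H)$ with probability $O(N^{-1})$. We may therefore assume that $f$ is supported in $[-4,4]$. Define
\[
W=W(H)=\tr f(H)-\mu_f-\frac{c_1}2\tr H-\frac{c_2}2\Big(\sum_iH_{ii}^2-a_2\Big),\qquad\nabla_{ij}=W(H)-W(H^{ij}).
\]
The next proposition is proved in Section \ref{s5}.

\begin{pro}\label{dec}
There are complex-valued functions $\xi_{ij},V_{ij}$ of $H$, indexed by $i\ne j$, such that
\begin{enumerate}
\item[(a)] $W\prec1$, \ $\xi_{ij}\prec N^{-1}$, \ $\nabla_{ij}\prec N^{-1}$ and $V_{ij}\prec N^{-2}$;
\item[(b)] $\E_{ij}\xi_{ij}=0$ and $\E_{ij}[\xi_{ij}\nabla_{ij}-V_{ij}]\prec N^{-3}$;
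\item[(c)] $\sum_{i\ne j}\xi_{ij}=W+O_\prec(N^{-1})$ and $\sum_{i\ne j}V_{ij}=\sigma_f^2+O_\prec(N^{-1})$.
\end{enumerate}
\end{pro}

These three properties alone imply that $W$ is nearly Gaussian, jointly with the diagonal.

\begin{lem}\label{stein}
Let $Y$ range over all real measurable functions of $(H_{11},\dots,H_{NN})$. Then
\[
\Delta_*:=\sup_Y\big|\PP(W\le Y)-\PP(\sigma_fZ\le Y)\big|\prec N^{-1}.
\]
\end{lem}

\begin{proof}
By scaling we may assume $\sigma_f=1$. Fix $\varepsilon\in(0,1)$ and put $\theta=N^{-1+\varepsilon}$. Given $Y$, let $h$ equal $1$ on $(-\infty,Y]$, vanish on $[Y+\theta,\infty)$, and be linear in between. Let $g$ be the bounded solution of Stein's equation
\[
g'(t)-tg(t)=h(t)-\int h\,\dd\Phi .
\]
The functions $h$ and $g$ depend on $H$ only through its diagonal. We have $|g|,|g'|\le2$ by \cite[Lemma 2.4]{CGS}. The equation then shows that, for $t$ between $W^{ij}:=W(H^{ij})$ and $W$,
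\[
|g'(t)-g'(W)|\le\omega_{ij}:=|\nabla_{ij}|\Big(2+2|W|+\theta^{-1}\mathbf 1\big(|W-Y|\le\theta+|\nabla_{ij}|\big)\Big).
\]
Neither $g(W^{ij})$ nor $g'(W^{ij})$ depends on $H_{ij}$. Using the two parts of (b) in turn, we get
\begin{align*}
\E\,\xi_{ij}g(W)&=\E\,\xi_{ij}\big(g(W)-g(W^{ij})\big)
=\E\,\xi_{ij}\nabla_{ij}g'(W^{ij})+O\big(\E|\xi_{ij}\nabla_{ij}|\omega_{ij}\big)\\
&=\E\,V_{ij}g'(W)+O\big(\E(|\xi_{ij}\nabla_{ij}|+|V_{ij}|)\omega_{ij}\big)+O_\prec(N^{-3}).
\end{align*}
By (a) and Markov's inequality, $|\nabla_{ij}|\le\theta$ and $(|\xi_{ij}\nabla_{ij}|+|V_{ij}|)|\nabla_{ij}|\le N^{-3+\varepsilon/4}$ outside an event whose probability is smaller than any power of $N^{-1}$. That event contributes negligibly, by Cauchy--Schwarz. Also, $\PP(|W-Y|\le2\theta)\le2\Delta_*+C\theta$ by the definition of $\Delta_*$. Hence the two error terms above are at most $CN^{-3+\varepsilon/4}(1+\Delta_*/\theta)$. Summing over $i\ne j$ and using (c), we obtain
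\[
|\E h(W)-\E h(Z)|=|\E[g'(W)-Wg(W)]|\le CN^{-1+\varepsilon/4}(1+\Delta_*/\theta),
\]
uniformly in $Y$. The indicator of $(-\infty,Y]$ lies between the functions $h$ associated with $Y-\theta$ and with $Y$, whose Gaussian means differ by at most $\theta$. Therefore
\[
\Delta_*\le C\theta+CN^{-3\varepsilon/4}\Delta_* ,
\]
and so $\Delta_*\le CN^{-1+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $b=\frac12(1-\gamma)c_1$. Then $\sigma_{f,\gamma}\mathcal Z_{f,\gamma}=W+S$, where
\[
S=\sum_iX_i,\qquad X_i=bH_{ii}+\frac{c_2}2\Big(H_{ii}^2-\frac{a_2}N\Big).
\]
Lemma \ref{stein} with $Y=x-S$ gives, uniformly in $x\in\R$,
\[
\PP(W+S\le x)=\E\phi(S)+O(N^{-1+\kappa}),\qquad\phi(t):=\Phi\Big(\frac{x-t}{\sigma_f}\Big).
\]
The $X_i$ are independent and centered, with
\[
\E X_i^2=\frac{b^2a_2}N+\frac{bc_2a_3}{N^{3/2}}+O(N^{-2}),\qquad\E X_i^3=\frac{b^3a_3}{N^{3/2}}+O(N^{-2}),\qquad\E X_i^4=O(N^{-2}).
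\]
Replace them one at a time by independent $\mathcal N(0,b^2a_2/N)$ variables. The first four derivatives of $\phi$ are bounded uniformly in $x$, so by Taylor's formula each replacement costs $O(\mathcal XN^{-3/2}+N^{-2})$. Thus
\[
\E\phi(S)=\E\phi(b\sqrt{a_2}Z)+O(\mathcal XN^{-1/2}+N^{-1}).
\]
Since $\E\phi(b\sqrt{a_2}Z)=\Phi(x/\sigma_{f,\gamma})$, the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{dec}}\label{s5}

For $i\ne j$, put $t_{ij}=N^{3/2}\,\E H_{ij}|H_{ij}|^2$. This equals one fixed number for $i<j$, and its conjugate for $i>j$. Define $D_{ij}=G_{ii}G_{jj}-G_{ij}G_{ji}$ and
\begin{align}
B_{ij}(z,w)&=\frac2{\beta N}G_{ji}\wt G_{ij}+\frac{s_4}{N^2}D_{ij}\wt D_{ij}-\frac1{N^{3/2}}\Big(t_{ij}G_{ji}\wt D_{ij}+t_{ij}\wt G_{ji}D_{ij}+t_{ji}\wt G_{ij}D_{ij}\Big),\label{B}\\
Q_{ij}(z)&=H_{ij}G_{ji}+\frac1ND_{ij}+B_{ij}(z,z).\label{Q}
\end{align}
We shall see that $Q_{ij}$ is almost centered under $\E_{ij}$. Let
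\[
\delta=N^{-1/2}\Psi=N^{-1}\eta^{-1/2}.
\]
Then $cN^{-1}\le\delta\le C$, and Theorem \ref{law} gives $B_{ij}\prec\delta^2$.

\subsection{The expansion in one entry}
Fix $i\ne j$ and write $x=H_{ij}$. A superscript $0$ means that $H$ is replaced by $H^{ij}$, so quantities carrying it are independent of $x$. Set
\[
\ell=xG^0_{ji}+\bar xG^0_{ij}-|x|^2D^0_{ij},\qquad\zeta=xG^0_{ji}-\Big(|x|^2-\frac1N\Big)D^0_{ij}.
\]
Note that $\E_{ij}\zeta=0$.

\begin{lem}\label{one}
We have $\ell,\zeta\prec\delta$, and
\begin{gather}
\E_{ij}\big[\zeta\wt\ell-B_{ij}(z,w)\big]\prec\delta^3,\label{cov}\\
Q_{ij}=\zeta+O_\prec(\delta^2),\qquad\E_{ij}Q_{ij}\prec\delta^3,\label{cen}\\
\tr G-\tr G^0=-\partial_z\ell+O_\prec(\delta^2\eta^{-1}).\label{inc}
\end{gather}
\end{lem}

\begin{proof}
Let $A$ and $A^0$ be the $2\times2$ blocks of $G$ and $G^0$ with indices $i,j$, and let $X=\left(\begin{smallmatrix}0&x\\\bar x&0\end{smallmatrix}\right)$. The resolvent identity gives $A^0=A+AXA^0$. Here $\|A\|\prec1$, $\|X\|\prec N^{-1/2}$ and $\|A^0\|\le CN$, so three iterations give $\|A^0-A\|\prec N^{-1/2}$. Hence $G^0_{ij},G^0_{ji}\prec\Psi$ and $D^0_{ij}\prec1$, and consequently $\ell,\zeta\prec\delta$.

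Next, $\det(I+XA^0)=1+\ell$ and $(I+XA^0)^{-1}=I-XA$. Thus $(1+\ell)^{-1}=\det(I-XA)\prec1$, and so $(1+\ell)^{-1}=1+O_\prec(\delta)$. For $2\times2$ matrices,
\[
A^0\adj(I+XA^0)=A^0+A^0\adj(A^0)\adj(X)=A^0-D^0_{ij}X .
\]
Since $A=A^0(I+XA^0)^{-1}$, we conclude that
\begin{equation}\label{exact}
G_{ij}=\frac{G^0_{ij}-xD^0_{ij}}{1+\ell},\qquad G_{ji}=\frac{G^0_{ji}-\bar xD^0_{ij}}{1+\ell},\qquad D_{ij}=\frac{D^0_{ij}}{1+\ell}.
\end{equation}
In particular,
\begin{equation}\label{key}
H_{ij}G_{ji}+\frac1ND_{ij}=\frac\zeta{1+\ell}=\zeta-\zeta\ell+O_\prec(\delta^3).
\end{equation}

To prove \eqref{cov}, first multiply out $\zeta\wt\ell$. If $\beta=2$ then $\E x^2=0$. If $\beta=1$ then $\E x^2=1/N$ and $G^0$ is symmetric. In both cases,
\[
\E_{ij}[\zeta\wt\ell\,]=\frac2{\beta N}G^0_{ji}\wt G^0_{ij}+\frac{m_4-1}{N^2}D^0_{ij}\wt D^0_{ij}-\frac1{N^{3/2}}\Big(t_{ij}G^0_{ji}\wt D^0_{ij}+t_{ij}\wt G^0_{ji}D^0_{ij}+t_{ji}\wt G^0_{ij}D^0_{ij}\Big).
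\]
As $m_4-1=s_4+2/\beta$, this equals
\begin{equation}\label{both}
B^0_{ij}(z,w)+\frac2{\beta N^2}D^0_{ij}\wt D^0_{ij}.
\end{equation}
Now insert \eqref{exact} into \eqref{B}. Each term is $O_\prec(\delta^2)$, so dropping the denominators costs $O_\prec(\delta^3)$. What remains is $B^0_{ij}$, some terms linear in $x$ or $\bar x$, and $\frac2{\beta N}|x|^2D^0_{ij}\wt D^0_{ij}$. Its expectation under $\E_{ij}$ is again \eqref{both}. This proves \eqref{cov}.

By \eqref{key}, $Q_{ij}=\zeta-(\zeta\ell-B_{ij}(z,z))+O_\prec(\delta^3)$. So \eqref{cen} follows from \eqref{cov} with $w=z$.

Finally, $\det(H-z)=(1+\ell)\det(H^{ij}-z)$. Taking logarithmic derivatives gives $\tr G-\tr G^0=-\partial_z\ell/(1+\ell)$. Since $\partial_z\ell\prec\delta\eta^{-1}$ by \eqref{cauchy}, we get \eqref{inc}.
\end{proof}

\subsection{The estimate of $\sum M_iB_{ij}$}
Let
\[
K(z,w)=\frac2\beta\sum_{k\ge2}(m\wt m)^k+s_4(m\wt m)^2 .
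\]

\begin{lem}\label{sum}
We have $\sum_{i\ne j}M_iB_{ij}(z,w)=mK(z,w)+O_\prec(N^{-1}\eta^{-2})$.
\end{lem}

\begin{proof}
We treat the three terms of \eqref{B} in order. By Lemma \ref{flat},
\[
\frac1N\sum_{i\ne j}M_iG_{ji}\wt G_{ij}=\frac1N\sum_iM_i\big((\wt GG)_{ii}-\wt G_{ii}G_{ii}\big)=m\sum_{k\ge2}(m\wt m)^k+O_\prec(\Psi^2\eta^{-1}).
\]
Since $D_{ij}=G_{ii}G_{jj}+O_\prec(\Psi^2)$, the same lemma gives
\[
\frac1{N^2}\sum_{i\ne j}M_iD_{ij}\wt D_{ij}=\Big(\frac1N\sum_iM_iG_{ii}\wt G_{ii}\Big)\Big(\frac1N\sum_jG_{jj}\wt G_{jj}\Big)+O_\prec(\Psi^2)=m(m\wt m)^2+O_\prec(\Psi^2).
\]
We claim that the last term contributes $O_\prec(N^{1/2}\Psi^3)=O_\prec(N^{-1}\eta^{-3/2})$. Replacing $D_{ij}$ by $G_{ii}G_{jj}$, and likewise for $\wt D_{ij}$, causes an error of this size. Up to exchanging $i$ with $j$ and $z$ with $w$, it is then enough to show that for flat sequences $(p_i)$ and $(q_j)$,
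\begin{equation}\label{third}
\sum_{i\ne j}t_{ij}G_{ji}\,p_iq_j\prec N^2\Psi^3 .
\end{equation}
Write $p_i=p+(p_i-p)$ and $q_j=q+(q_j-q)$, and expand. The part containing both differences obeys \eqref{third} term by term. By the isotropic law, the sum of $t_{ij}G_{ji}$ over one index, with the other fixed, is $O_\prec(N^{1/2}\Psi)$. So the parts containing one difference are $O_\prec(N^{3/2}\Psi^2)$.

For the remaining part, bisect $\{1,\dots,N\}$ repeatedly. This splits $\{i<j\}$ into rectangles $I\times J$ with $I\cap J=\emptyset$ and $\sum\sqrt{|I||J|}=O(N\log N)$. On each rectangle $t_{ij}$ is constant, and the isotropic law bounds the sum of $G_{ji}$ by $O_\prec(\sqrt{|I||J|}\,\Psi)$. The same holds for $\{i>j\}$, and so $\sum_{i\ne j}t_{ij}G_{ji}\prec N\Psi$. As $\Psi\ge cN^{-1/2}$, this proves \eqref{third}.
\end{proof}

\subsection{Conclusion}
We define
\[
\xi_{ij}=-\I\Big[\frac{M_i}{1-m^2}\big(Q_{ij}-\E_{ij}Q_{ij}\big)\Big],\qquad V_{ij}=\J[M_iB_{ij}].
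\]

\textit{Step 1: properties (a) and (b).}
Since $|\tr G-Nm|\le2N/\eta$, \eqref{I2} gives
\begin{equation}\label{HS}
\tr f(H)-N\int f\rho_{sc}\,\dd x=\I[\tr G-Nm]+O(N^{-1}).
\end{equation}
Together with Theorem \ref{law}, \eqref{I1} and \eqref{diag}, this shows that $W\prec1$. The weights $M_i$ do not depend on $H_{ij}$, so $\E_{ij}\xi_{ij}=0$. From $B_{ij}\prec\delta^2$ and \eqref{J} we get $V_{ij}\prec N^{-2}$.

The matrix $G-G^0$ has rank at most two, so $|\tr G-\tr G^0|\le4/\eta$. By \eqref{I2}, $\nabla_{ij}=\I[\tr G-\tr G^0]+O(N^{-2})$. Now \eqref{cen}, \eqref{inc} and \eqref{I1} give
\[
\xi_{ij}=-\I\Big[\frac{M_i\zeta}{1-m^2}\Big]+O_\prec(N^{-2}),\qquad\nabla_{ij}=-\I[\partial_z\ell]+O_\prec(N^{-2}).
\]
Both integrands are $O_\prec(N^{-1}\eta^{-3/2})$, which completes the proof of (a). Multiplying the two formulas, and using \eqref{cov} and \eqref{J}, we obtain
\[
\E_{ij}[\xi_{ij}\nabla_{ij}-V_{ij}]=\J\big[M_i\,\E_{ij}[\zeta\wt\ell-B_{ij}]\big]+O_\prec(N^{-3})\prec N^{-3}.
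\]
This proves (b).

\textit{Step 2: the sum of the $V_{ij}$.}
By Lemma \ref{sum} and \eqref{J}, $\sum_{i\ne j}V_{ij}=\J[mK]+O_\prec(N^{-1})$. From \eqref{m} we have $\partial_w\wt m^k=(-1)^kk\wt\varphi_k$, and hence
\[
\frac m{1-m^2}\,\partial_wK=\frac2\beta\sum_{k\ge2}k\varphi_k\wt\varphi_k+2s_4\varphi_2\wt\varphi_2 .
\]
By \eqref{phi} and \eqref{I2}, we may replace $\I$ by $\I_0$ in both variables at a cost $O(N^{-1})$, and then integrate term by term. This gives $\J[mK]=\sigma_f^2+O(N^{-1})$.

\textit{Step 3: the sum of the $\xi_{ij}$.}
For fixed $i$, the identity $(H-z)G=I$ and the definition of $D_{ij}$ give
\[
\sum_{j:j\ne i}\Big(H_{ij}G_{ji}+\frac1ND_{ij}\Big)=1+(z+\ul G-H_{ii})G_{ii}-\frac1N(G^2)_{ii}.
\]
Note that $z+\ul G-H_{ii}=\ul G-m-M_i^{-1}$. Multiplying by $M_i$ and summing over $i$, we get
\[
\sum_{i\ne j}M_iQ_{ij}=\sum_iM_i-\tr G+(\ul G-m)\sum_iM_iG_{ii}-\frac1N\sum_iM_i(G^2)_{ii}+\sum_{i\ne j}M_iB_{ij}(z,z).
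\]
By Theorem \ref{law} and Lemmas \ref{flat} and \ref{sum}, the last three terms add up to
\[
m^2(\tr G-Nm)-mm'+mK(z,z)+O_\prec(N^{-1}\eta^{-2}).
\]
By \eqref{cen}, subtracting $\E_{ij}Q_{ij}$ from each $Q_{ij}$ costs only $O_\prec(N^2\delta^3)=O_\prec(N^{-1}\eta^{-3/2})$. Moreover, \eqref{m} gives
\[
K(z,z)-m'=-m^2+s_4m^4+\Big(\frac2\beta-1\Big)\sum_{k\ge2}m^{2k}.
\]
We solve for $\tr G-Nm$, using \eqref{M} and $|1-m^2|\ge c\eta$, and find
\begin{multline*}
\tr G-Nm=-\sum_{i\ne j}\frac{M_i}{1-m^2}\big(Q_{ij}-\E_{ij}Q_{ij}\big)+\sum_{k=1}^3\varphi_k\sum_iH_{ii}^k\\
-\varphi_2+s_4\varphi_4+\Big(\frac2\beta-1\Big)\sum_{k\ge2}\varphi_{2k}+O_\prec(N^{-1}\eta^{-3}).
\end{multline*}
Apply $\I$. By \eqref{I2} and \eqref{phi}, each $\varphi_k$ is replaced by $c_k/2$, with total error $O_\prec(N^{-1})$. By \eqref{diag}, $\sum_iH_{ii}^3=a_3N^{-1/2}+O_\prec(N^{-1})$. Comparing with \eqref{HS} and \eqref{mu}, we arrive at
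\[
\tr f(H)=\mu_f+\frac{c_1}2\tr H+\frac{c_2}2\Big(\sum_iH_{ii}^2-a_2\Big)+\sum_{i\ne j}\xi_{ij}+O_\prec(N^{-1}).
\]
This is the remaining part of (c), and Proposition \ref{dec} is proved.\qed

\end{document}
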